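\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gJ}{\mathfrak{J}}
\newcommand{\gL}{\mathfrak{L}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\gp}{\mathfrak{p}}

\begin{document}

\title{Orthogonal Periods of Tame Supercuspidal Representations of $\GL_n$ via Frobenius--Schur Indicators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview and earlier work}

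Fix an odd prime $p$, a finite extension $F$ of $\Q_p$, and an integer $n>1$. The group $G=\GL_n(F)$ acts on its subset $\cS$ of symmetric matrices by $\nu\cdot g={}^tg\,\nu\,g$, and hence on the space $C^\infty(\cS)$ of locally constant functions. The stabilizer $G_\nu$ of $\nu$ is an orthogonal group.

Throughout, $E/F$ is a tamely ramified extension of degree $n$, and $\pi$ is the irreducible supercuspidal representation of $G$ that Howe \cite{Ho} attaches to an admissible quasicharacter $\varphi$ of $E^\times$. Its central character is $\omega_\pi$. We give a short proof of the following theorem of Hakim \cite{Ha}, together with all of its refinements for individual orthogonal groups.

\begin{theorem}\label{total}
The space $\Hom_G(\pi,C^\infty(\cS))$ has dimension $4$ if $\omega_\pi(-1)=1$, and it is zero otherwise.
\end{theorem}

The depth zero case is due to Hakim and Mao \cite{HMa}, and the case of odd $n$ to Hakim and Lansky \cite{HL}. The proof in \cite{Ha} rests on the general theory of Hakim and Murnaghan \cite{HMu}. Zou \cite{Zo} gave a second proof, based on simple types. It also covers wild supercuspidal representations, which we do not treat.

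Both proofs write $\pi$ as a compactly induced representation, apply Mackey's formula, and then go through three stages. They classify the involutions that can contribute. They descend through a Heisenberg representation to a finite general linear group, which introduces a quadratic character that must be controlled. Finally, they solve the finite problem by Deligne--Lusztig theory (see \cite{Lu}).

We keep Mackey's formula and replace the three stages by one counting identity, which is evaluated by Schur orthogonality. No result on distinguished representations, $p$-adic or finite, is assumed. We quote only the construction of $\pi$, the Gelfand--Kazhdan theorem on its restriction to the mirabolic subgroup, and textbook facts about quadratic forms.

\subsection{Dimensions for the individual orthogonal groups}

We use the signed discriminant
$$\disc\nu=(-1)^{n(n-1)/2}\det\nu\ \in\ F^\times/(F^\times)^2.$$
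Since $-1\in G_\nu$, the space $\Hom_{G_\nu}(\pi,1)$ is zero unless $\omega_\pi(-1)=1$. The next statement combines Theorems 2, 3 and 4 of \cite{Ha} (in the numbering of the 2011 preprint).

\begin{theorem}\label{cases}
Suppose $\omega_\pi(-1)=1$, and let $\nu\in\cS$.
\begin{enumerate}
\item If $G_\nu$ is split, then $\Hom_{G_\nu}(\pi,1)$ has dimension $1$, $2$ or $3$ according as $E$ contains zero, one or three quadratic extensions of $F$. The first case occurs exactly when $n$ is odd.
\item If $G_\nu$ is not split, the dimension is $1$ in the following two cases, and $0$ otherwise:
\begin{itemize}
\item $E/F$ has exactly one quadratic subextension $L$, and $\disc\nu$ is the nontrivial class in $N_{L/F}(L^\times)/(F^\times)^2$ (so $G_\nu$ is quasi-split);
\item $E/F$ has three quadratic subextensions, and $G_\nu$ is not quasi-split.
\end{itemize}
\end{enumerate}
\end{theorem}

Both theorems follow from a single formula, equivalent to the one in \S1.4.2 of \cite{Ha}. For $a\in E^\times$, let $q_a$ be the quadratic form $\tr_{E/F}(av^2)$ on the $F$-space $E$.

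\begin{theorem}\label{uniform}
If $\omega_\pi(-1)=1$, then for all $\nu\in\cS$,
$$\dim\Hom_{G_\nu}(\pi,1)=\#\{a\in E^\times/(E^\times)^2\ :\ q_a\text{ is isometric to }\nu\}.$$
\end{theorem}

\subsection{Proof outline}

The representation $\pi$ is induced from a group $K=E^\times J$, where $J$ is the unit group of an order with an anti-involution $*$. Let $\chi$ be the character of the inducing representation on $J$. Wherever $\chi(x)\neq0$, cuspidality forces $1+x$ or $1-x$ to be a unit. For such $x$, a Cayley transform matches the solutions $b$ of $b^*=\pm bx$ with the $x$-invariant symmetric and alternating forms. When we integrate against $\chi$, the alternating forms drop out.

The multiplicities belonging to one double coset of $J$ therefore add up to twice a twisted Frobenius--Schur indicator. This indicator is $0$ outside $K$ and $1$ inside $K$. A coset inside $K$ contains two orbits of symmetric forms, and the same count, weighted by a Gauss sum, shows that they contribute equally.

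Several of the ingredients are known. Twisted indicators are treated in \cite{KM}. Gow \cite{Go} used them for the transpose on finite general linear groups. The relation between a bilinear form $b$ and the forms fixed by $b^{-1}b^*$ appears in Wall \cite{Wa}, and Fulman and Guralnick \cite{FG} study it over finite fields. Lemma \ref{character}(a) is a tame instance of Zou's self-dual type theorem. The restriction of types to the mirabolic subgroup was studied in \cite{BH} and \cite{PS}. Lemma \ref{symplectic} is a form of the disjointness of Whittaker and symplectic models, due to Klyachko \cite{Kl} and to Heumos and Rallis \cite{HR}. Proposition \ref{traceforms} recasts computations of \cite{HL} and \cite{Ha}. What we have not found elsewhere is the weighted identity of Proposition \ref{formula} and its application to this problem.

\section{Tame supercuspidal representations}

\subsection{Inducing data}\label{sec:data}

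Identify $F^n$ with $E$. Then $G$ is the unit group of $A=\End_F(E)$, and $E\subset A$. A Howe factorization of $\varphi$ provides fields
$$F=E_d\subsetneq\dots\subsetneq E_0\subseteq E$$
with $E/E_0$ unramified, quasicharacters $\varphi_i$ of $E_i^\times$, and integers $0<r_0<\dots<r_{d-1}$, where $r_i$ is the level of $\varphi_i\circ N_{E/E_i}$. Let $k\subseteq k_E$ be the residue fields of $E_0$ and $E$. Put
$$\gP_i^j=\{x\in\End_{E_i}(E)\ :\ x\,\gp_E^l\subseteq\gp_E^{l+j}\text{ for all }l\in\Z\},$$
$$\gJ^1=\gP_0^1+\sum_{i=1}^d\gP_i^{\lceil r_{i-1}/2\rceil},\qquad \gJ=\gP_0^0+\gJ^1.$$
Then $\gJ$ is an order in $A$ that contains $\go_E$ and is normalized by $E^\times$. Its action on $k_E=\go_E/\gp_E$ is a surjection
$$\gJ\to\End_k(k_E),\qquad x\mapsto\bar x,$$
whose kernel $\gJ^1$ is topologically nilpotent. So $x\in\gJ$ is a unit exactly when $\bar x$ is invertible. Set
$$J=\gJ^\times,\qquad J^1=1+\gJ^1,\qquad K=E^\times J=E_0^\times J.$$
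Let $H^1\subseteq J^1$ be the group generated by $H_0=1+\gP_0^1$ and the groups $H_i=1+\gP_i^{\lfloor r_{i-1}/2\rfloor+1}$ for $1\le i\le d$. Fix an additive character $\psi$ of $F$ that is trivial on $\gp_F$ but not on $\go_F$. The construction of $\pi$ runs as follows.

\begin{itemize}
\item[(H1)] There are elements $c_j\in E_j$ and a character $\vartheta$ of $H^1$ such that
$$\vartheta(x)=\prod_{0\le j<i}\psi\bigl(\tr(c_j(x-1))\bigr)\prod_{i\le j\le d}\varphi_j(\det\nolimits_{E_j}x)\qquad(x\in H_i).$$
\item[(H2)] Up to isomorphism, $J^1$ has a unique irreducible representation $\eta$ that contains $\vartheta$.
\item[(H3)] We have $\pi=\ind_K^G\Lambda$ (compact induction), where $\lambda=\Lambda|J$ has the form $\kappa\otimes\rho$. Here $\kappa$ extends $\eta$, and $\rho$ is inflated from an irreducible cuspidal representation of $J/J^1=\GL_k(k_E)$.
\end{itemize}
See \cite{Ho} and \cite{Mo}, and also \cite[\S5.1]{BK} for (H2). There is a summary in this language in \cite[\S7.2]{Ta}. The agreement with Yu's formulation, which is used in \cite{Ha}, is established in \cite{MY}. We will not need to know which $\kappa$ and $\rho$ occur.

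\subsection{The character of $\lambda$}\label{sec:adjoint}

Choose $c\in E_0^\times$, and let $x\mapsto x^*$ be the adjoint on $A$ for the form $\langle v,v'\rangle=\tr_{E/F}(cvv')$. We identify $b\in A$ with the bilinear form $\langle v,bv'\rangle$. Thus
$$\cS=\{\nu\in G:\nu^*=\nu\},\qquad \nu\cdot g=g^*\nu g,$$
and $a\in E^\times$ corresponds to $q_{ca}$. The freedom to choose $c$ is used as follows. Changing $c$ to $cc'$ changes the element $\nu$ that represents a given form to $c'^{-1}\nu$. It does not affect $J$, $\lambda$, or the action of $G$ on forms. So our results on $\cS\cap J$, which hold for all $c$, carry over to $\cS\cap c'J$ for every $c'\in E_0^\times$. We call this \emph{rescaling}.

The map $*$ fixes $E$ pointwise. It therefore restricts to an $E_i$-linear anti-automorphism of $\End_{E_i}(E)$, and preserves $\det_{E_i}$ and $\tr$. Duality of lattices takes $\gp_E^l$ to $\gp_E^{l_0-l}$ for a fixed $l_0$, so $*$ preserves each $\gP_i^j$ and each of the groups above. On $\End_{E_0}(E)$ it is also the adjoint for $\tr_{E/E_0}(vv')$. Hence, for $x\in\gJ$, the reduction of $x^*$ is the adjoint of $\bar x$ for the form
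$$(v,v')=\tr_{k_E/k}(vv').$$

\begin{lemma}\label{character}
Let $\chi$ be the character of $\lambda$, and let $x\in J$.
\begin{enumerate}
\item[(a)] $\chi(x^*)=\chi(x)$.
\item[(b)] If $\chi(x)\ne0$, then $1+x\in J$ or $1-x\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a matrix representation $\sigma$, put $\sigma^*(x)={}^t\sigma(x^*)$. A matrix over $k$ is conjugate to its transpose, so $\rho^*\cong\rho$. By (H1), $\vartheta^*=\vartheta$, and then $\eta^*\cong\eta$ by (H2). Thus $\kappa^*\cong\kappa\otimes\mu$ for a character $\mu$ of $\GL_k(k_E)$. As $p$ is odd, $\mu$ factors through the determinant, and so its order is prime to $p$.

Taking determinants at $a=a^*\in\go_E^\times$ gives $\mu(\bar a)^{\dim\kappa}=1$. Since $J^1$ is a pro-$p$ group, $\dim\kappa=\dim\eta$ is a power of $p$, and so $\mu(\bar a)=1$. But $\det\bar a=N_{k_E/k}(\bar a)$ takes every value in $k^\times$. Hence $\mu=1$ and $\lambda^*\cong\lambda$.

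(b) Suppose $\bar x$ has both $1$ and $-1$ as eigenvalues. Then $\bar x$ is block diagonal with two nonempty blocks, one unipotent and the other without the eigenvalue $1$. Let $U$ be the unipotent radical of a corresponding parabolic subgroup. No nontrivial element of $U$ commutes with $\bar x$, so $\bar xU$ is a single $U$-conjugacy class. By cuspidality, $\tr\rho(\bar x)=|U|^{-1}\sum_{u\in U}\tr\rho(\bar xu)=0$.
\end{proof}

The objects $\vartheta$, $\eta$, $\kappa$ and $\rho$ play no further role.

\subsection{Restriction to the mirabolic subgroup}

For nonzero $v\in E$, let $P(v)$ be the stabilizer of $v$ in $G$, and put $Q(v)=J\cap P(v)$. Extend $v=v_1$ to a basis $v_1,\dots,v_n$. Let $U\subset P(v)$ be the upper unitriangular group, with the character $\psi_U(u)=\psi(\sum_i u_{i,i+1})$. We use the following theorem of Gelfand and Kazhdan (\cite{GK}, see also \cite[\S5]{BZ}).
\begin{quote}
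An irreducible supercuspidal representation of $G$ remains irreducible on $P(v)$, and its space of $(U,\psi_U)$-coinvariants is nonzero.
\end{quote}
Write $P=P(v)$ and $Q=Q(v)$. Since $E^\times$ is transitive on the nonzero vectors, $G=E^\times P$. Since $J$ preserves the valuations of vectors, $K\cap P=Q$. Therefore
\begin{equation}\label{restriction}
\pi|P\cong\ind_Q^P(\lambda|Q).
\end{equation}
As usual, $g\in G$ is said to intertwine $\lambda$ if $\Hom_{J\cap g^{-1}Jg}(\lambda,\lambda^g)\neq0$.

\begin{lemma}\label{mirabolic}
The representation $\lambda|Q(v)$ is irreducible, and every element of $G$ that intertwines $\lambda$ lies in $K$.
\end{lemma}

\begin{proof}
Since (\ref{restriction}) is irreducible, so is $\lambda|Q$. By Schur's lemma and Mackey's description of the endomorphisms of (\ref{restriction}), no element of $P$ outside $Q$ intertwines $\lambda|Q$. Now suppose $ag$ intertwines $\lambda$, with $a\in E^\times$ and $g\in P$. As $a$ normalizes $J$ and $\lambda$, the element $g$ intertwines $\lambda$, and hence $\lambda|Q$. So $g\in Q$.
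\end{proof}

\begin{lemma}\label{symplectic}
If $\omega$ is a nondegenerate alternating $F$-bilinear form on $E$, then $\lambda$ has no nonzero vector fixed by $Q(v)\cap\Sp(\omega)$.
\end{lemma}

\begin{proof}
The group $P$ is transitive on the space $Y$ of such forms, because $\Sp(\omega)$ is transitive on the nonzero vectors. So $\omega\cdot Q$ is compact and open in $Y$. A nonzero fixed vector would give a nonzero $Q$-map from $\lambda$ to $C^\infty(\omega\cdot Q)\subset C_c^\infty(Y)$. By (\ref{restriction}) and irreducibility, $\pi|P$ would embed in $C_c^\infty(Y)$. Taking $(U,\psi_U)$-coinvariants is exact, so it is enough to show that those of $C_c^\infty(Y)$ vanish.

Let $V_i$ be the span of $v_1,\dots,v_i$. For $1\le i<n$, let $Y_i$ be the set of forms in $Y$ for which $V_i$ is totally isotropic and $V_{i+1}$ is not. The $U$-module $C_c^\infty(Y)$ has a filtration with quotients $C_c^\infty(Y_i)$. Given $\alpha\in Y_i$, choose $a\in V_i$ outside the two hyperplanes $V_{i-1}$ and $\{a:\alpha(a,v_{i+1})=0\}$. For $t\in F$, the transvection
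$$z\mapsto z+t\,\alpha(a,z)\,a$$
lies in $U$ and fixes $\alpha$. Its $(i,i+1)$ entry is a fixed nonzero multiple of $t$, and its other superdiagonal entries vanish. So $\psi_U$ is nontrivial on it for some $t$. The same $a$ and $t$ work for all forms near $\alpha$ in $Y_i$.

Given $f\in C_c^\infty(Y_i)$, there is therefore a compact open subgroup $U_0$ of $U$ such that $\psi_U$ is nontrivial on the $U_0$-stabilizer of every point in the support of $f$. Then $\int_{U_0}\psi_U(u)^{-1}(u\cdot f)\,du=0$, so $f$ vanishes in the coinvariants.
\end{proof}

\section{Quadratic spaces}

\subsection{The symmetric elements of $K$}

Fix a nonsquare root of unity $u\in E^\times$ of order prime to $p$.

\begin{lemma}\label{orbits}
The set $\cS\cap J$ consists of two $J$-orbits, represented by $1$ and $u$. The inclusion of $E^\times$ in $\cS\cap K$ induces a bijection from $E^\times/(E^\times)^2$ onto the set of $K$-orbits in $\cS\cap K$.
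\end{lemma}

\begin{proof}
The nondegenerate symmetric $k$-bilinear forms on $k_E$ fall into two classes, distinguished by the determinant, and $\det\bar u=N_{k_E/k}(\bar u)$ is a nonsquare. So the orbits of $1$ and $u$ are distinct, and every orbit in $\cS\cap J$ contains an element $a(1+z)$ with $a\in\{1,u\}$ and $z\in\gJ^1$. Symmetry gives $z^*a=az$. The binomial series $g=(1+z)^{1/2}$ converges in $J^1$ and satisfies $g^*a=ag$. Thus $g^*ag=a(1+z)$, which proves the first claim.

Let $\varpi_0$ be a prime element of $E_0$, and hence of $E$. By rescaling, the elements $\varpi_0^i$ and $u\varpi_0^i$, for $i\in\Z$, represent the distinct $J$-orbits in $\cS\cap K$. The second claim follows, since $K=E^\times J$ and $t^*at=at^2$ for $a,t\in E^\times$.
\end{proof}

\subsection{The four trace forms}

Call a nondegenerate form of dimension $n$ \emph{split} if its Witt index is $\lfloor n/2\rfloor$ or, equivalently, if its orthogonal group is split. We recall the following facts (see \cite[Chapters V and VI]{La}).
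\begin{itemize}
\item For odd $n$, there is one split isometry class of each discriminant.
\item For even $n$, there is one split class. It has discriminant $1$, and there is at most one other class of discriminant $1$. The latter is the only class whose orthogonal group is not quasi-split. Each discriminant $\delta\neq1$ belongs to two classes. Scaling by $t\in F^\times$ interchanges them exactly when the Hilbert symbol $(t,\delta)_F$ is $-1$.
\item (Springer) Let $\varpi_F$ be a prime element of $F$. If $q'$ and $q''$ are unimodular over $\go_F$, then the Witt class of $q'\perp\varpi_Fq''$ determines that of the reduction of $q'$.
\end{itemize}

\begin{proposition}\label{traceforms}
The four forms $q_a$, for $a\in E^\times/(E^\times)^2$, are as follows.
\begin{enumerate}
\item If $E/F$ has no quadratic subextension, then $n$ is odd and they represent the four split classes.
\item If it has exactly one, $L$, then two of them are split. The others represent the two classes whose discriminant is the nontrivial element of $N_{L/F}(L^\times)/(F^\times)^2$.
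\item If it has three, then three of them are split, and the fourth is nonsplit of discriminant $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $E=F[\beta]$. Choose $a_0\in E^\times$ such that $\tr_{E/F}(a_0\beta^i)$ is $0$ for $0\le i\le n-2$ and $1$ for $i=n-1$. The Gram matrix in the basis $1,\beta,\dots,\beta^{n-1}$ shows that $q_{a_0}$ is split of discriminant $1$. It follows that $\disc q_{a_0a}=N_{E/F}(a)$.

Consider the maps
$$\iota:F^\times/(F^\times)^2\to E^\times/(E^\times)^2,\qquad N:E^\times/(E^\times)^2\to F^\times/(F^\times)^2$$
between groups of order $4$, induced by inclusion and by the norm. The nontrivial elements of $\ker\iota$ correspond to the quadratic subextensions of $E/F$. By the standard identity $(Na,t)_F=(a,\iota t)_E$, the image of $N$ is the annihilator of $\ker\iota$.

In case 1, both maps are bijective. As $N\iota$ is the $n$th power map, $n$ is odd. The four forms are the multiples $tq_{a_0}$, which are split and have distinct discriminants.

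In case 2, the image of $N$ is $N_{L/F}(L^\times)/(F^\times)^2=\{1,\delta\}$. Choose $t\notin\ker\iota$, and choose $a$ with $Na=\delta$. Since $n$ is even, $N\iota t=1$, so $1,t,a,ta$ represent the square classes of $E$. The forms $q_{a_0}$ and $tq_{a_0}$ are split. The forms $q_{a_0a}$ and $tq_{a_0a}$ have discriminant $\delta$, and they are not isometric because $(t,\delta)_F=-1$.

In case 3, all four discriminants are $1$, and the ramification degree $e$ of $E/F$ is even. Let $M$ be the maximal unramified subextension; it contains $u$. By tameness, $E$ has a prime element $\varpi$ with $\varpi^e\in M$. Then $\tr_{E/M}(\varpi^i)=0$ unless $e$ divides $i$. Let $a\in\{1,u\}$. The space $\bigoplus_{0\le i<e/2}M\varpi^i$ is totally isotropic for $q_{a\varpi}$, so $q_\varpi$ and $q_{u\varpi}$ are split.

For $q_a$, the space $E$ is the orthogonal sum of $M$, $M\varpi^{e/2}$, and the hyperbolic spaces $M\varpi^i\oplus M\varpi^{e-i}$ with $0<i<e/2$. So $q_a$ is Witt equivalent to
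$$\tr_{M/F}(eav^2)\ \perp\ \tr_{M/F}(ea\varpi^ev^2).$$
The first summand is unimodular on $\go_M$, and the second is $\varpi_F$ times a unimodular form. Changing $a$ from $1$ to $u$ multiplies the determinant of the first summand by the nonsquare unit $N_{M/F}(u)$. By Springer's theorem, $q_1$ and $q_u$ are not isometric. Hence exactly one of them is split.
\end{proof}

\section{A multiplicity formula for each double coset}

From now on, assume $\omega_\pi(-1)=1$, so that $\chi(-x)=\chi(x)$. Give $J$ the Haar measure of total mass $1$.

Fix $\nu\in\cS$. Let $\gL=\gp_F^r\gJ$, where $r\geq1$ is so large that $\gL\subseteq\nu\gJ^1$ and $1+\gL\subseteq\ker\lambda$. Then $J\nu J+\gL=J\nu J$. Let $X$ be the image of $J\nu J$ in $A/\gL$. This finite set is stable under $*$ and under left and right multiplication by $J$. Put
$$X^\pm=\{s\in X:s^*=\pm s\}.$$
If $b$ lifts $s\in X^\pm$, then so does $(b\pm b^*)/2$. Thus $X^+$ and $X^-$ are the images of the symmetric and the alternating elements of $J\nu J$.

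The group $J$ acts on $X^\pm$ by $s\cdot x=x^*sx$. For $s$ in $X^\pm$ or in $\cS$, write $J_s$ for its stabilizer, and put
$$m(s)=\dim\lambda^{J_s}.$$
Let $s\in\cS\cap J\nu J$. As $r$ grows, the compact groups $J_{s+\gL}$ decrease to $J_s$, so they eventually lie in the open group $J_s\ker\lambda$. Hence
\begin{equation}\label{limit}
m(s+\gL)=m(s)\qquad\text{for all large }r.
\end{equation}

Fix a nontrivial additive character $\psi_0$ of $k$. For $b\in\gJ$, define the Gauss sum
$$\gamma(b)=\sum_{v\in k_E}\psi_0\bigl((v,\bar bv)\bigr).$$
It depends only on the reduction of $b+b^*$, and $\gamma(x^*bx)=\gamma(b)$ for $x\in J$. By a \emph{weight} $w$ on $X$ we mean the constant function $1$ or, when $\nu=1$, either of the functions $1$ and $\gamma$. Define
$$I(w)=\int_J\chi(x)\sum_{\substack{b\in X\\ b^*=bx}}w(b)\,dx.$$

\begin{proposition}\label{formula}
For each weight $w$,
$$\sum_{s\in X^+/J}w(s)\,m(s)=2\,I(w).$$
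\end{proposition}

\begin{proof}
Suppose first that $x$ and $z=(1+x)/2$ both lie in $J$. We claim that, for either sign, the permutation $b\mapsto s=bz$ of $X$ restricts to a bijection
$$\{b\in X:b^*=\pm bx\}\longrightarrow\{s\in X^\pm:x^*sx=s\}.$$
Since $x$ and $z$ commute, $x^*sx=s$ is equivalent to $x^*bx=b$. If $b^*=\pm bx$, then $b=\pm x^*b^*=x^*bx$, and $s=(b\pm b^*)/2$ lies in $X^\pm$. Conversely, if $s^*=\pm s$ and $x^*bx=b$, then
$$z^*b^*=s^*=\pm\tfrac12(b+bx)=\pm\tfrac12(x^*bx+bx)=\pm z^*bx,$$
and so $b^*=\pm bx$. This proves the claim.

For the plus sign, $s=(b+b^*)/2$ gives $w(b)=w(s)$. For the minus sign, $z^*bz=(s+x^*s)/2$ with $s^*=-s$ gives $w(b)=w(x^*s/2)$. Therefore
\begin{equation}\label{count}
\sum_{b^*=bx}w(b)+\sum_{b^*=-bx}w(b)
=\sum_{\substack{s\in X^+\\ x\in J_s}}w(s)+\sum_{\substack{s\in X^-\\ x\in J_s}}w(x^*s/2).
\end{equation}
Both sides are unchanged when $x$ is replaced by $-x$; in the last sum, substitute $-s$ for $s$. By Lemma \ref{character}(b), equation (\ref{count}) thus holds wherever $\chi(x)\neq0$. Multiplying by $\chi(x)$ and integrating, we get
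$$2\,I(w)=\sum_{s\in X^+}w(s)\vol(J_s)\,m(s)+\sum_{s\in X^-}\int_{J_s}\chi(x)\,w(x^*s/2)\,dx.$$
The orbit of $s$ has $\vol(J_s)^{-1}$ elements, so the first sum is the one in the statement.

It remains to show that the integral vanishes for each $s\in X^-$. Lift $s$ to an alternating element $\omega\in G$. The function $x\mapsto w(x^*s/2)$ is either $1$ or
$$\sum_{v\in k_E}\psi_0\bigl(\tfrac12(\bar xv,\bar sv)\bigr).$$
So it is a sum of functions that are each right invariant under some $Q(\tilde v)$: take $\tilde v$ to be a lift of $v$ if $v\neq0$, and any nonzero vector for a constant term. The group $D=Q(\tilde v)\cap\Sp(\omega)$ lies in $J_s$, and $\int_D\chi(xh)\,dh=0$ for all $x\in J$ by Lemma \ref{symplectic}. Hence each term contributes zero.
\end{proof}

\section{Evaluating the formula}

\subsection{Double cosets outside $K$}

\begin{lemma}\label{outside}
If $\nu\in\cS$ and $\nu\notin K$, then $m(\nu)=0$.
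\end{lemma}

\begin{proof}
For $w=1$, the terms on the left in Proposition \ref{formula} are nonnegative. By (\ref{limit}), it therefore suffices to show that $I(1)=0$. On the space of functions on $X$, define operators
$$(R_xf)(b)=f(bx),\qquad (Tf)(b)=f(b^*),\qquad \Pi=\chi(1)\int_J\chi(x)R_x\,dx.$$
The trace of $R_xT$ is the number of $b\in X$ with $b^*=bx$. Since $\lambda$ is irreducible, $\Pi$ is idempotent. Putting $\Pi'=T\Pi T$, we find
$$\chi(1)\,I(1)=\tr(\Pi T)=\tr(\Pi T\Pi)=\tr(\Pi\,\Pi'\,T).$$
By Lemma \ref{character}(a),
$$(\Pi'f)(b)=\chi(1)\int_J\chi(x)f(x^*b)\,dx=\chi(1)\int_J\chi(x)f(xb)\,dx.$$
So $\Pi\,\Pi'$ is the projection onto the $\lambda\boxtimes\lambda^\vee$-isotypic subspace for the action of $J\times J$ by left and right translation. Functions on $X$ pull back injectively to $J\nu J$. By Frobenius reciprocity, $\lambda\boxtimes\lambda^\vee$ occurs in $C^\infty(J\nu J)$ only if $\nu$ intertwines $\lambda$. Lemma \ref{mirabolic} now gives $\Pi\,\Pi'=0$.
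\end{proof}

\subsection{Double cosets inside $K$}

\begin{lemma}\label{inside}
If $\nu\in\cS\cap K$, then $m(\nu)=1$.
\end{lemma}

\begin{proof}
By rescaling and Lemma \ref{orbits}, it suffices to show that $m(1)=m(u)=1$. We apply Proposition \ref{formula} with $\nu=1$. Then $X$ is the group $J/(1+\gL)$, and
$$I(w)=\int_Jw(b)\,\chi(b^{-1}b^*)\,db.$$

Realize $\lambda$ by matrices. By Lemma \ref{character}(a), there is an invertible matrix $C$ with $\lambda(x^*)=C^{-1}\,{}^t\lambda(x)\,C$. Applying this twice and using Schur's lemma gives ${}^tC=\varepsilon C$, with $\varepsilon=\pm1$. Let $Q$ be any of the groups $Q(\tilde v)$, with Haar measure of total mass $1$. Since $\lambda|Q$ is irreducible, the Schur orthogonality relations say that
$$\int_Q\lambda(h)^{-1}\,B\;{}^t\lambda(h)\,dh=\frac{{}^tB}{\chi(1)}$$
for every matrix $B$. For $b\in J$, take $B=\lambda(b)^{-1}C^{-1}$. This yields
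$$\int_Q\chi\bigl((bh)^{-1}(bh)^*\bigr)\,dh
=\frac{\tr\bigl({}^tB\;{}^t\lambda(b)\,C\bigr)}{\chi(1)}
=\frac{\tr({}^tC^{-1}C)}{\chi(1)}=\varepsilon.$$
Each weight is a sum of functions that are right invariant under some $Q(\tilde v)$. It follows that
$$I(w)=\varepsilon\int_Jw(b)\,db.$$

In particular, $I(1)=\varepsilon$. For $v\neq0$, the vector $\bar bv$ is uniformly distributed over the nonzero elements of $k_E$, so $\psi_0((v,\bar bv))$ has mean $-1/(|k_E|-1)$. These terms together cancel the term $v=0$, and so $I(\gamma)=0$.

Finally, $\gamma(1)$ and $\gamma(u)$ are quadratic Gauss sums over the field $k_E$, so $\gamma(u)=-\gamma(1)\neq0$. By Lemma \ref{orbits}, $X^+$ thus consists of the two distinct orbits of $1$ and $u$. For large $r$, Proposition \ref{formula} and (\ref{limit}) give
$$m(1)+m(u)=2\varepsilon,\qquad \gamma(1)\bigl(m(1)-m(u)\bigr)=0.$$
Dimensions are nonnegative, so $\varepsilon=1$ and $m(1)=m(u)=1$.
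\end{proof}

\subsection{Proof of Theorems \ref{total}, \ref{cases} and \ref{uniform}}

Take $c=1$ in \S\ref{sec:adjoint}. Elements of an orthogonal group have determinant $\pm1$, so $K\cap G_s=J_s$ for every $s\in\cS$. Mackey's formula therefore reads
$$\Hom_{G_\nu}(\pi,1)\cong\prod_{s\in(\nu\cdot G)/K}\Hom_{J_s}(\lambda,1).$$
The factor indexed by $s$ has dimension $m(s)$. By Lemmas \ref{outside} and \ref{inside}, the total dimension is the number of $K$-orbits in $(\nu\cdot G)\cap K$. By Lemma \ref{orbits}, this is the number of classes $a\in E^\times/(E^\times)^2$ for which $q_a$ is isometric to $\nu$. This proves Theorem \ref{uniform}, and Theorem \ref{cases} follows from it by Proposition \ref{traceforms}.

The $G$-orbits in $\cS$ are open and finite in number. So, whatever the value of $\omega_\pi(-1)$, Frobenius reciprocity gives
$$\Hom_G(\pi,C^\infty(\cS))\cong\bigoplus_{\nu\in\cS/G}\Hom_{G_\nu}(\pi,1).$$
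If $\omega_\pi(-1)\neq1$, every summand vanishes. If $\omega_\pi(-1)=1$, Theorem \ref{uniform} shows that the dimension is $[E^\times:(E^\times)^2]=4$. This proves Theorem \ref{total}.\hfill$\square$

\end{document}
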